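\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fib}{Fib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Conditional flatness and the exponential law]{Conditionally flat functors and the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a localization functor $L$ takes a given fibration sequence to a fibration sequence.
Must it do the same for all pull-backs of that sequence? Dror Farjoun and Scherer proved that the
answer is always positive precisely when $L$ is a nullification.

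We give a short proof of both implications from the universal property of $L$ and the exponential
law for fibrations. It uses neither fiberwise localization nor any previous theorem about
nullifications. It also names the space to be nullified: if $L$ inverts a map $U\to V$ of connected
spaces, one can take the homotopy fiber of $U\vee V\to L(U\vee V)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F\to E\to B$ be a fibration sequence and $L=L_f$ a homotopical localization functor. If
$LF\to LE\to LB$ happens to be a fibration sequence too, one says that the sequence is
\emph{$L$-flat}. Does this property survive a change of base $X\to B$? The functors for which it
always does are called \emph{conditionally flat} by Dror Farjoun and Scherer, whose main result in
\cite{FS} identifies them. The fact that nullifications are conditionally flat goes back to Berrick
and Dror Farjoun, \cite{BF}.

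\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\it The conditionally flat homotopy localization functors are exactly the nullifications $P_A$,
where $A$ is a space.}
\medskip

The proof in \cite{FS} goes through three successive reductions, the first of which rests on
fiberwise localization. It then calls on two theorems: the fiber of $X\to P_AX$ is acyclic, and a
fibration with acyclic fiber is a local equivalence, \cite[1.H]{Dror}. For the converse it quotes
from \cite[Theorem~2.1]{BF} that any other localization has a coaugmentation with non-acyclic fiber.

Other routes have appeared since. In homotopy type theory nullifications are examples of modalities,
\cite{RSS}, and flat maps are the modal fibrations of Myers. He proves their stability under
pull-back by comparing two factorization systems, \cite[Section~3]{Myers}. The localization of a
pull-back is computed in \cite[Proposition~5.1]{CR} and \cite[Section~2]{Myers}, again starting from
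the acyclicity of the fibers of the coaugmentation. Macpherson treats pull-backs of maps between
local objects by means of strongly saturated classes, \cite[Section~3]{Mac}.

\medskip

The argument below bypasses all these intermediate results. Instead of localizing the fibers of a
fibration over $LX$, we map them into a local space. The resulting mapping spaces are the fibers of
a new fibration $M\to LX$. When $L$ is a nullification the space $M$ is local, and the universal
property of $X\to LX$, applied once to $M$, yields conditional flatness. The converse comes from the
same construction, applied to a single fibration.

What we offer is this shortcut; its ingredients are known. Lemma~\ref{lem:exp} is the classical
exponential law together with a form of Zabrodsky's lemma, see \cite{Miller}. Extending sections from
$X$ to $LX$ is the induction principle of a modality, \cite[Section~1]{RSS}, and the relevance of
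fiberwise mapping objects to localizations of pull-backs is a theme of \cite{GK}. In the converse,
the use of the path fibration is taken from \cite{FS}. The idea of killing the fibers of the
coaugmentations of the source and the target of $f$ comes from the presentation of accessible
modalities as nullifications, in \cite{RSS} and the accompanying formalization. Here we merge these
fibers into one.

\medskip
\noindent{\bf Organization and content.}
Section~\ref{sec:notation} fixes the conventions, and Section~\ref{sec:spaces} contains the whole
proof of the theorem. Section~\ref{sec:groups}, which is independent of the rest, briefly treats the
companion statements for groups. We end with a test for conditional flatness and two examples.

\section{Notation and conventions}
\label{sec:notation}

Spaces are simplicial sets, replaced by Kan complexes where needed, and equivalence means weak
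equivalence. We write $\map(K,T)$ for the space of unpointed maps. Fibers and pull-backs are homotopy
fibers and homotopy pull-backs, computed by turning maps into fibrations.

Fix a map $f\colon U\to V$ of pointed spaces. A space $T$ is \emph{local} if $\map(f,T)$ is an
equivalence. Retracts and pull-backs of local spaces are local, and so is $\map(K,T)$ for local $T$,
since $\map(f,-)$ commutes with these constructions. The functor $L=L_f$ comes with a natural map
$\eta_X\colon X\to LX$ to a local space, such that $\map(\eta_X,T)$ is an equivalence for all local
$T$, \cite[Chapter~1]{Dror}. This universal property is all that we use about $L$. It shows that $L$
is determined by its local spaces, and that $Lu$ is an equivalence if and only if $\map(u,T)$ is one
for all local $T$. Such maps $u$ are the \emph{$L$-equivalences}, and $f$ is one of them.

When $f$ is $A\to *$, the functor $L$ is the \emph{nullification} $P_A$. Its local spaces are the
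\emph{$A$-null} ones, for which the inclusion of constant maps $T\to\map(A,T)$ is an equivalence.

\begin{definition}[\cite{FS}]
A pointed map $p\colon E\to B$ with fiber $F$ is \emph{$L$-flat} if the comparison map
$LF\to\Fib(Lp)$ is an equivalence. Since $\Fib(Lp)$ is local, this says that $F\to\Fib(Lp)$ is an
$L$-equivalence. The functor $L$ is \emph{conditionally flat} if $L$-flat maps are stable under
pull-back.
\end{definition}

\begin{remark}
\label{rem:connected}
\emph{We may, and will, assume that $U$, $V$ and all base spaces are connected.}

If $\pi_0f$ is not bijective, then $S^0$ is not local, and hence is not a retract of any local space.
So every pointed local space is connected, as are its iterated loop spaces, and it is therefore
contractible. In this case $L\simeq P_{S^0}$ and every map is flat, so the theorem holds.

Otherwise $f$ is a disjoint union of maps $f_i$ of connected spaces, and we replace it by
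$\bigvee f_i$. For either map, $T$ is local exactly when every $\map_*(f_i,T)$ is an equivalence, for
every base point of $T$. Once $U$ and $V$ are connected, discrete spaces and disjoint unions of local
spaces are local. Thus $L$ preserves connected spaces and acts componentwise, and the flatness of a
map depends only on its part over the component of the base point.
\end{remark}

\section{Localization of pull-backs}
\label{sec:spaces}

\begin{theorem}[\cite{FS}]
\label{thm:main}
The conditionally flat homotopy localization functors are exactly the nullifications $P_A$, where
$A$ is a space.
\end{theorem}

Two lemmas precede the proof, and each serves for both implications. The first does not involve $L$.

\begin{lemma}
\label{lem:exp}
Let $Q\to Y$ be a fibration and $T$ a Kan complex.
\begin{enumerate}
\item There is a fibration $M\to Y$ such that, naturally in $u\colon X\to Y$, the space of lifts of
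$u$ to $M$ is $\map(X\times_YQ,T)$. In particular its fiber over $y$ is $\map(Q_y,T)$.
\item Let $Y$ be connected and let $Q'\to Q$ be a map of fibrations over $Y$, restricting to
$F'\to F$ on the fibers over the base point. If $\map(F,T)\to\map(F',T)$ is an equivalence, then so
is $\map(Q,T)\to\map(Q',T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define an $n$-simplex of $M$ to be a simplex $\Delta^n\to Y$ together with a map
$\Delta^n\times_YQ\to T$. The description of the lifts follows, since $-\times_YQ$ preserves
colimits. A horn inclusion over $Y$ pulls back along the fibration $Q\to Y$ to a trivial cofibration,
along which maps to $T$ extend. Hence $M\to Y$ is a fibration.

In (2), the induced map $M\to M'$ of fibrations over $Y$ is an equivalence on one fiber, hence a
fiber homotopy equivalence. It therefore induces an equivalence on spaces of sections, and these are
$\map(Q,T)$ and $\map(Q',T)$.
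\end{proof}

The second lemma rephrases the flatness of a pull-back.

\begin{lemma}
\label{lem:gap}
Let $p\colon E\to B$ be $L$-flat and let $X\to B$ be a map. Put
\[
P=X\times_BE \qquad\text{and}\qquad Q=LX\times_{LB}LE .
\]
Then $P\to X$ is $L$-flat if and only if the natural map $P\to Q$ is an $L$-equivalence.
\end{lemma}

\begin{proof}
The space $Q$ is local, so $P\to Q$ is an $L$-equivalence if and only if the induced map $LP\to Q$
over $LX$ is an equivalence. As $LX$ is connected, this can be checked on fibers, where it gives the
second arrow in
\[
LF\longrightarrow\Fib(LP\to LX)\longrightarrow\Fib(Q\to LX)=\Fib(Lp).
\]
The first arrow is the comparison map of $P\to X$. The composite is the comparison map of $p$, which
is an equivalence. So one arrow is an equivalence if and only if the other is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Suppose that $L=P_A$.} We keep the notation of Lemma~\ref{lem:gap}, fix a local space $T$, and
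show that both arrows in
\[
\map(Q,T)\xrightarrow{\ \alpha\ }\map(X\times_{LX}Q,T)\xrightarrow{\ \beta\ }\map(P,T)
\]
are equivalences. The map $P\to X\times_{LX}Q$ over $X$ is given on fibers by $F\to\Fib(Lp)$, an
$L$-equivalence since $p$ is flat. So $\beta$ is an equivalence by Lemma~\ref{lem:exp}(2).

For $\alpha$, let $M\to LX$ be the fibration associated to $Q\to LX$ and $T$ by
Lemma~\ref{lem:exp}(1). Its base and its fibers $M_y=\map(Q_y,T)$ are $A$-null. Hence $M$ is
$A$-null: the map $M\to\map(A,M)$ covers the equivalence $LX\to\map(A,LX)$ and restricts on fibers to
the equivalences $M_y\to\map(A,M_y)$. By the universal property of $\eta_X$, both horizontal maps in
\[
\xymatrix{
\map(LX,M)\ar[r]\ar[d] & \map(X,M)\ar[d]\\
\map(LX,LX)\ar[r] & \map(X,LX)
}
\]
are then equivalences. So is the induced map from the fiber over the identity to the fiber over
$\eta_X$, and by Lemma~\ref{lem:exp}(1) this map is $\alpha$. Thus $P\to Q$ is an $L$-equivalence,
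and $P\to X$ is flat by Lemma~\ref{lem:gap}.

\medskip

\emph{Suppose that $L=L_f$ is conditionally flat.} Set
\[
W=U\vee V\qquad\text{and}\qquad A=\Fib(\eta_W\colon W\to LW).
\]
The map $*\to LW$ is flat because its source, target and fiber are local. Its pull-back along
$\eta_W$ is $A\to W$, which is therefore flat too. In Lemma~\ref{lem:gap} we now have $P=A$ and
$Q\simeq *$, so $A\to *$ is an $L$-equivalence. In other words, every local space is $A$-null.

Conversely, let $T$ be $A$-null. Lemma~\ref{lem:exp}(2), applied to $W\to LW$ viewed as a map over
$LW$, shows that $\map(\eta_W,T)$ is an equivalence. The maps $\eta_U$ and $\eta_V$ are retracts of
$\eta_W$, so $\map(\eta_U,T)$ and $\map(\eta_V,T)$ are equivalences as well. Since
$\eta_V\circ f=Lf\circ\eta_U$ and $Lf$ is an equivalence, $\map(f,T)$ is an equivalence, that is, $T$
is local. The functors $L$ and $P_A$ have the same local spaces, so $L\simeq P_A$.
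\end{proof}

\section{Extensions of groups}
\label{sec:groups}

An extension $1\to K\to E\to G\to 1$ is \emph{$L$-flat}, for a localization $L$ of groups, if
$1\to LK\to LE\to LG\to 1$ is exact. Two families of conditionally flat functors are exhibited in
\cite{FS}; see \cite{GS} for generalizations. For completeness we check that fiberwise localization
can be avoided here too. For varieties the argument is essentially the original one.

\begin{proposition}[\cite{FS}]
The reflection onto a variety of groups is conditionally flat, and so is any nullification of groups.
\end{proposition}

\begin{proof}
In both cases subgroups of local groups are local, so $LG=G/RG$, where $RG$ is the smallest normal
subgroup with local quotient. An extension is flat if and only if $K\cap RE=RK$ and $RE\to RG$ is
onto. Pull back a flat extension to $1\to K\to P\to H\to 1$. The map $P\to E$ is the identity on $K$,
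so $RK\subset K\cap RP\subset K\cap RE=RK$. It remains to see that $RP\to RH$ is onto.

For a variety, $RH$ is generated by values of the defining words, and these lift along any
surjection. For a nullification, $G/R(RG)$ is an extension of null groups, hence null, so that
$R(RG)=RG$ for every group $G$. The subgroup $N=RH\times_{RG}RE$ of $P$ is an extension of $RH$ by
$K\cap RE=RK$, and $RK=R(RK)\subset RN$. Thus $N/RN$ is a null quotient of $RH$, hence trivial.
Therefore $N=RN\subset RP$, and $N$ maps onto $RH$.
\end{proof}

\section{A test and two examples}
\label{sec:examples}

We return to spaces. The second half of the proof of Theorem~\ref{thm:main} involves only one
pull-back, and it uses nothing about $W$ except that it is connected and has $U$ and $V$ as retracts.
It therefore proves the following.

\begin{corollary}
\label{cor:test}
Let $f\colon U\to V$ be a map, let $W$ be a connected space having $U$ and $V$ as retracts, and let
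$A$ be the fiber of $W\to L_fW$. Then $L_f$ is conditionally flat if and only if $L_fA$ is
contractible, and in that case $L_f\simeq P_A$. \qed
\end{corollary}

\begin{example}
Let $f\colon S^1\to S^1$ have prime degree $p$, and take $W=S^1$. The telescope of $f$ is
$K(\Z[1/p],1)$. It is local, because $f$ acts on its free loop space $\Z[1/p]\times K(\Z[1/p],1)$ by
multiplying the first factor by $p$. Hence it is $L_fS^1$, and $A$ is the discrete space
$\Z[1/p]/\Z$. This space is local and not contractible, so $L_f$ is not conditionally flat.
\end{example}

\begin{example}
For a nullification $L$ and a flat map $E\to B$, the first half of the proof gives the formula
$L(X\times_BE)\simeq LX\times_{LB}LE$. Taking $E\to B$ to be $*\to LX$, we find that the fiber of
$X\to LX$ has contractible nullification. This classical theorem, \cite[1.H]{Dror}, which is an input
of the proof in \cite{FS}, is thus a special case of the computation above.
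\end{example}

\begin{thebibliography}{10}

\bibitem{BF}
A.~J. Berrick and E.~Dror Farjoun, \emph{Fibrations and nullifications}, Israel J. Math.
\textbf{135} (2003), 205--220.

\bibitem{CR}
F.~Cherubini and E.~Rijke, \emph{Modal descent}, arXiv:2003.09713.

\bibitem{Dror}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in
Math., vol.~1622, Springer, 1996.

\bibitem{FS}
E.~Dror Farjoun and J.~Scherer, \emph{Conditionally flat functors on spaces and groups},
Collect. Math. \textbf{66} (2015), 149--160; arXiv:1309.0686.

\bibitem{GK}
D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian closed $\infty$-categories},
Forum Math. \textbf{29} (2017), 617--652.

\bibitem{GS}
M.~Gran and J.~Scherer, \emph{Conditional flatness, fiberwise localizations, and admissible
reflections}, J. Aust. Math. Soc. \textbf{116} (2024), 200--220.

\bibitem{Mac}
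A.~W. Macpherson, \emph{Fibrations and Koszul duality in locally Cartesian localisations},
arXiv:2105.12316.

\bibitem{Miller}
H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. (2)
\textbf{120} (1984), 39--87.

\bibitem{Myers}
D.~J. Myers, \emph{Good fibrations through the modal prism}, arXiv:1908.08034.

\bibitem{RSS}
E.~Rijke, M.~Shulman, and B.~Spitters, \emph{Modalities in homotopy type theory},
Log. Methods Comput. Sci. \textbf{16} (2020), no.~1, Paper No.~2.

\end{thebibliography}

\end{document}
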